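\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Dynamical height zeta functions]
{Natural boundaries of dynamical height zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsia proved that over a global function field, the height zeta function of a
dynamical system with at worst mildly bad reduction is meromorphic in the
whole plane. We show that this fails over $\Q$, already for $z^2-1$. Among
the polynomials $z^2+c$ with rational $c\ge -2$ and locally constant
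$p$-adic local heights, we determine exactly those with a meromorphic zeta
function, and we find the natural boundary for all the others. We also show
that Hsia's hypothesis on the reduction cannot be dropped over any field
$\F_q(t)$.
\end{abstract}

\maketitle

\section{Introduction and statements of the theorems}

In 1993, Call and Silverman \cite{CS} attached to a rational map $\phi$ of
degree $d\ge2$ over a global field $K$ the canonical height
$$
\widehat H_\phi(x):=\lim_{n\to\infty}H(\phi^n(x))^{1/d^n},
\qquad x\in\PP^1(K),
$$
where $H$ is the usual height relative to $K$. In a lecture the following
year (see \cite{Hs,Ta}), Silverman introduced the dynamical height zeta
function
$$
Z(\phi,s):=\sum_{x\in\PP^1(K)}\widehat H_\phi(x)^{-s},
\qquad \Re(s)>2.
$$
For $K=\Q$ and $\phi(z)=z^2$, this is $4\zeta(s-1)/\zeta(s)$.

The basic result on its continuation is due to Hsia \cite{Hs}. If $K$ is a
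function field and $\phi$ has at worst mildly bad reduction, then
$Z(\phi,s)$ extends meromorphically to $\C$. His method rests on the local
canonical heights being locally constant (see \cite[\S3]{Ta}). This leaves
two questions. Does the theorem hold over number fields? Does it hold over
function fields with no hypothesis on the reduction? We answer both in the
negative.

We need some notation. Let $c\in\Q$ and $\phi_c(z):=z^2+c$. For a place $v$
of $\Q$, put
$$
G_v(x):=\lim_{n\to\infty}2^{-n}\log^+|\phi_c^n(x)|_v,
$$
so that $\log\widehat H_{\phi_c}=\sum_vG_v$ on $\Q$. We call $c$
\emph{mild} if $G_p$ is locally constant on $\Q_p$ for every prime $p$.
When $c<1/4$, put
$$
\Delta:=\sqrt{1-4c},\qquad \lambda:=1+\Delta,\qquad
\theta:=\frac{\log2}{\log\lambda}.
$$
Thus $\lambda$ is the multiplier of the fixed point $\beta:=\lambda/2$. A
line is called a \emph{natural boundary} of a function if the function has
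no meromorphic continuation to a neighbourhood of any point of that line.

\begin{thm}\label{mero}
Let $c\ge-2$ be a mild rational number. Suppose that $c\ge1/4$, or that
$1-4c$ is a square in $\Q$, or that $c=-1/4$. Then $Z(\phi_c,s)$ extends
meromorphically to $\C$.
\end{thm}

Our main theorem shows that this list is complete.

\begin{thm}\label{main}
Let $c$ be a mild rational number with $-2\le c<1/4$. Suppose that $1-4c$
is not a square in $\Q$ and that $c\ne-1/4$. Then $Z(\phi_c,s)$ extends
meromorphically to $\Re(s)>-2\theta$, and the line $\Re(s)=-2\theta$ is its
natural boundary.
\end{thm}

\begin{rmk}\label{mild}
If the denominator of $4c$ is squarefree, then $c$ is mild. Indeed, if
$4c\in\Z_p$ and $\beta$ is a fixed point, then $2\beta$ is $p$-integral and
$\phi_c(\beta+w)=\beta+2\beta w+w^2$, so that $G_p(x)=\log^+|x-\beta|_p$.
Otherwise the valuation of $c$ is odd and negative, and then
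$G_p(x)=\log\max(|x|_p,|c|_p^{1/2})$ on $\Q_p$. We make no claim about
parameters which are not mild, or about $c<-2$, where the Julia set is a
Cantor subset of $\R$.
\end{rmk}

The next theorem answers the second question.

\begin{thm}\label{ff}
Let $q$ be a prime power, $K=\F_q(t)$ and $\phi(z)=z^{q+1}+tz-1$. Put
$$
\sigma_q:=1-\frac1q-\Big(1+\frac1q\Big)\frac{\log(q+1)}{\log q}.
$$
Then $Z(\phi,s)$ extends meromorphically to $\Re(s)>\sigma_q$, and the line
$\Re(s)=\sigma_q$ is its natural boundary.
\end{thm}

Let us place these results among earlier ones. Takehira \cite{Ta} made
Hsia's formula explicit for certain polynomials $z^d+f^{-1}$ over function
fields of genus $0$ and $1$. Over number fields, Olechnowicz \cite{Ol}
found the main term for the number of points of bounded canonical height.
We know of no earlier example of a dynamical height zeta function which is
not meromorphic in $\C$.

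Several ideas in the proofs come from other subjects. Summing over a group
of units is the method by which Hecke \cite{He2} continued the series
$\sum(\{n\alpha\}-\frac12)n^{-s}$ for quadratic $\alpha$. In his case the
poles lie on a lattice. Here the multiplier $\lambda$ supplies a second
period, and the possible poles become dense on a line. The main work is to
show that enough residues are non-zero. Each residue contains a value of a
Hecke zeta function and a Fourier coefficient of the periodic function
which describes $G_\infty$ near $\beta$. Periodic functions of this kind
were studied by Derfel, Grabner and Vogl \cite{DGV}. We control their
coefficients by combining Zdunik's theorem on harmonic measure \cite{Zd}
with a gap lemma for power series. The proof of that lemma adapts the
duality argument of Matei and Meyer \cite{MM} for simple quasicrystals.

In Section 2, we reduce $Z(\phi_c,s)$ to sums over a cone. Theorem
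\ref{mero} is deduced in Section 3. Section 4 gives the continuation
claimed in Theorem \ref{main} and computes the residues on the boundary.
Their non-vanishing is treated in Section 5. Section 6, which is
independent of the others, contains the proof of Theorem \ref{ff}.
Throughout, $\sigma:=\Re(s)$ and $e(x):=e^{2\pi ix}$.

\section{Intermediate results and reduction to a cone}

In Sections 2--5, $c\ge-2$ is mild and $G:=G_\infty$. We use the following
standard facts (see \cite{Mi}). The function $G$ is continuous, even and
non-negative on $\C$. It is positive exactly on the basin of infinity and
is harmonic there, and $G(z)-\log|z|$ is harmonic at $\infty$. If $c>1/4$,
then $G$ has no real zero. If $c\le1/4$, then the Julia set is connected
and the real zeros of $G$ form the interval $[-\beta,\beta]$, where $\beta$
is the largest fixed point.

\subsection{A lattice sum}
For $v=(x,y)\in\R^2\setminus\{0\}$, put
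$$
h(v):=|y|\,e^{G(x/y)}\quad(y\ne0),\qquad h(x,0):=|x|.
$$
This function is positive, continuous and homogeneous of degree $1$. It is
smooth except, when $c\le1/4$, on the lines $x=\pm\beta y$. For coprime
integers $x,y$, we have
$$
\widehat H_{\phi_c}(x:y)=h(x,y)\,\nu(x:y),\qquad
\nu:=\exp\sum_p\big(G_p-\log^+|\cdot|_p\big).
$$
Almost all terms of the last sum vanish identically. The others are locally
constant on $\PP^1(\Q_p)$, as $c$ is mild and they vanish near $\infty$.
Hence $\nu$ factors through $\PP^1(\Z/N\Z)$ for some $N\ge2$.

For $v\in\Z^2$, put $a_s(v):=\nu(x:y)^{-s}$ if $\gcd(x,y,N)=1$, and
$a_s(v):=0$ otherwise. Then $a_s$ is periodic modulo $N\Z^2$. Both $a_s$
and $h$ are invariant under $(x,y)\mapsto(\pm x,\pm y)$. For $\sigma>2$,
\begin{equation}\label{L}
L(s):=\sum_{v\ne0}a_s(v)h(v)^{-s}
=2\zeta(s)\prod_{p\mid N}(1-p^{-s})\cdot Z(\phi_c,s).
\end{equation}
It is therefore enough to prove Theorems \ref{mero} and \ref{main} for
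$L(s)$.

\begin{lem}\label{smooth}
Let $m\ge3$. Let $f_s$ be positively homogeneous of degree $-s$ on
$\R^2\setminus\{0\}$, and suppose that its restriction to the unit circle
is an entire function of $s$ with values in $C^m$. Then
$\sum_{v\ne0}a_s(v)f_s(v)$ extends holomorphically to $\sigma>2-m$, apart
from a possible pole at $s=2$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth radial function which vanishes near $0$ and equals
$1$ for $|v|\ge1$. For $\sigma>2$, apply Poisson summation to $\chi f_s$ on
each class modulo $N\Z^2$. The derivatives of order $m$ of $\chi f_s$ are
$O(|v|^{-\sigma-m})$. After $m$ integrations by parts, the Fourier
transform at a frequency $w\ne0$ is thus holomorphic in $\sigma>2-m$ and is
$O(|w|^{-m})$, locally uniformly in $s$. These terms are summable. In polar
coordinates, the term $w=0$ is seen to be an entire function divided by
$s-2$.
\end{proof}

\subsection{Expansion at the fixed point}
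Let $c<1/4$ for the rest of this section. Let $\Psi$ be the Poincar\'e
function at $\beta$, that is, the entire function with
$$
\Psi(0)=\beta,\qquad\Psi'(0)=1,\qquad\Psi(\lambda z)=\phi_c(\Psi(z)).
$$
The function $g:=G\circ\Psi$ satisfies $g(\lambda z)=2g(z)$ and
$g(\bar z)=g(z)$, and it is harmonic wherever it is positive. It is
positive on $(0,\infty)$ and zero on $(-\infty,0]$. So for $u>0$ we have
$g(u)=u^\theta P(\log u)$, where $P$ is real analytic with period
$\log\lambda$. We write
\begin{equation}\label{ck}
g(u)=\sum_{k\in\Z}c_ku^{\theta+i\tau k},\qquad
\tau:=\frac{2\pi}{\log\lambda}.
\end{equation}

Near the ray through $(\beta,1)$, we use the coordinates
$$
\xi:=x-\beta y,\qquad\eta:=x-(1-\beta)y,\qquad u:=\xi/\eta.
$$
Fix a smooth function $\psi$ on $\R$ which equals $1$ near $0$ and has
sufficiently small support. Its Mellin transform
$\widetilde\psi(z):=\int_0^\infty\psi(u)u^{z-1}du$ has only one pole, which
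is at $z=0$ and is simple with residue $1$. The entire function
$z\widetilde\psi(z)$ decays faster than any power of $|\Im(z)|$ in vertical
strips. For $\sigma>2$ and $\Re(\rho)>0$, put
$$
D(s,\rho):=\sum_{v\in\Z^2,\ \xi>0,\ \eta>0}a_s(v)\,\eta^{-s}u^\rho\psi(u).
$$

\begin{prop}\label{reduce}
Let $m\ge\max(3,\theta)$ be an integer. For $\sigma>2$, we have
\begin{equation}\label{expansion}
L(s)=L_m(s)+4\sum_{\substack{j\ge1,\ n\ge0\\ j\theta+n\le m}}\
\sum_{k\in\Z}p_{j,n,k}(s)\,D(s,j\theta+n+i\tau k).
\end{equation}
Here $L_m$ is holomorphic in $\sigma>2-m$ apart from a possible pole at
$s=2$. The functions $p_{j,n,k}$ are entire and decay faster than any power
of $|k|$, locally uniformly in $s$. Moreover
\begin{equation}\label{p10}
p_{1,0,k}(s)=-s\,\Delta^{s+\theta+i\tau k}c_k.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta>0$ and let $|u|$ be small. Then $y=\eta(1-u)/\Delta$ and
$$
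\frac xy=\beta+\frac{\Delta u}{1-u}=\Psi\big(\Delta ue^{b(u)}\big),
$$
where $b$ is real analytic and $b(0)=0$. Hence $h^{-s}-y^{-s}$ vanishes for
$u\le0$. For $u>0$, it equals
$$
\eta^{-s}\Delta^s(1-u)^{-s}\big(e^{-sUB(u,t)}-1\big),
\qquad U=u^\theta,\quad t=\log u,
$$
where $B(u,t):=\Delta^\theta e^{\theta b(u)}P(t+\log\Delta+b(u))$ is smooth
and periodic in $t$. Treat $U,u,t$ as independent variables and apply
Taylor's formula in $(U,u)$ at $(0,0)$. This gives, for $u>0$,
$$
h^{-s}-y^{-s}=\eta^{-s}\Big(
\sum_{\substack{j\ge1,\ n\ge0\\ j\theta+n\le m}}
u^{j\theta+n}P_{j,n}(s,\log u)+r_m(s,u)\Big),
$$
with $P_{j,n}(s,t)$ entire in $s$, and smooth and periodic in $t$. The
remainder $r_m$ is a finite sum of terms $u^{j\theta+n}F(s,U,u,t)$ with
$j\theta+n>m$, where $F$ is smooth, entire in $s$ and periodic in $t$. The
operator $u\,d/du$ preserves the form of such a term. So $r_m$, extended by
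zero to $u\le0$, is of class $C^m$.

Define $f_s$ to be $\eta^{-s}\psi(u)\sum u^{j\theta+n}P_{j,n}(s,\log u)$
when $\xi,\eta>0$, and zero elsewhere. Then
$h^{-s}-\sum_{\pm,\pm}f_s(\pm x,\pm y)$ satisfies the hypothesis of Lemma
\ref{smooth}, and we let $L_m$ be its lattice sum. By symmetry, the four
copies of $f_s$ have the same lattice sum. Expanding each $P_{j,n}$ in a
Fourier series, we get \eqref{expansion}. Finally
$u^\theta P_{1,0}(s,\log u)=-s\Delta^sg(\Delta u)$, which gives
\eqref{p10}.
\end{proof}

\subsection{Hecke's zeta functions}
Suppose now that $\Delta\notin\Q$. We identify $\Z^2$ with the lattice
$\Lambda$ of the pairs $(\xi,\eta)$. Here $\xi$ runs over the module
$\Z+\Z\beta$ in the real quadratic field $\Q(\Delta)$, and $\eta$ is the
conjugate of $\xi$. Choose a unit $\eps>1$ of norm $1$ such that
$(\xi,\eta)\mapsto(\eps\xi,\eps^{-1}\eta)$ preserves $\Lambda$ and acts
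trivially on $\Lambda/N\Lambda$. Put $\kappa:=\pi/\log\eps$.

Let $\Lambda^*$ be the lattice dual to $N\Lambda$. It also consists of
pairs of conjugate elements of $\Q(\Delta)$. For $w\in\Lambda^*$, put
$$
\widehat a_s(w):=\frac1{\operatorname{covol}(N\Lambda)}
\sum_{v\in\Lambda/N\Lambda}a_s(v)e(v\cdot w).
$$
This function of $w$ is bounded, even and invariant under $\eps$. For
$l\in\Z$, let $z_1:=s/2-i\kappa l$ and $z_2:=s/2+i\kappa l$, and define
\begin{align*}
Z_l^\pm(s)&:=\sum_{\substack{v=(\xi,\eta)\in\Lambda/\eps^{\Z}\\
\xi>0,\ \pm\eta>0}}a_s(v)|\xi|^{-z_1}|\eta|^{-z_2}&&(\sigma>2),\\
A_l^\pm(s)&:=\sum_{\substack{w=(\xi,\eta)\in\Lambda^*/\eps^{\Z}\\
\xi>0,\ \pm\eta>0}}\widehat a_s(w)|\xi|^{z_1-1}|\eta|^{z_2-1}&&(\sigma<0).
\end{align*}
These series converge absolutely, and uniformly in $l$. The following is
Hecke's functional equation \cite{He1}. We recall its derivation in order
to fix the constants.

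\begin{prop}[Hecke]\label{hecke}
The functions $Z_l^\pm$ are entire, apart from a simple pole at $s=2$ when
$l=0$. They grow at most polynomially in $|l|$, locally uniformly in $s$.
For $\sigma<0$,
\begin{equation}\label{fe}
\begin{split}
Z_l^\pm(s)={}&2(2\pi)^{s-2}\Gamma(1-z_1)\Gamma(1-z_2)\\
&\times\big(\cosh(\pi\kappa l)A_l^\mp(s)-\cos(\pi s/2)A_l^\pm(s)\big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
For $\delta\in\{0,1\}$, let
$f(\xi,\eta):=(\xi\eta)^\delta e^{-\pi(\xi^2+\eta^2)}$. By Poisson
summation,
$$
\sum_{\Lambda}a_s(\xi,\eta)f(t_1\xi,t_2\eta)=\frac{(-1)^\delta}{t_1t_2}
\sum_{\Lambda^*}\widehat a_s(\xi,\eta)f(\xi/t_1,\eta/t_2).
$$
Integrate against $t_1^{z_1-1}t_2^{z_2-1}dt_1dt_2$ over
$(0,\infty)^2/\eps^\Z$, splitting the domain at $t_1t_2=1$. With
$\Gamma_\R(z):=\pi^{-z/2}\Gamma(z/2)$, this gives the continuation and the
identity
$$
Z_l^++(-1)^\delta Z_l^-=(-1)^\delta\prod_{j=1}^2
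\frac{\Gamma_\R(1-z_j+\delta)}{\Gamma_\R(z_j+\delta)}
\cdot\big(A_l^++(-1)^\delta A_l^-\big).
$$
Since $a_s(0)=0$, the only pole comes from $\widehat a_s(0)$, when
$\delta=l=0$. The $j$-th quotient is $2(2\pi)^{z_j-1}\Gamma(1-z_j)$ times
$\sin(\pi z_j/2)$ if $\delta=0$, and times $\cos(\pi z_j/2)$ if $\delta=1$.
Adding and subtracting the two identities yields \eqref{fe}. The growth
estimate follows from Stirling's formula and the Phragm\'en--Lindel\"of
principle.
\end{proof}

Now $\eta^{-s}=(\xi\eta)^{-s/2}u^{s/2}$, and $\eps$ multiplies $u$ by
$\eps^2$. For $\Re(z)>0$, Poisson summation gives
$$
\sum_{n\in\Z}(\eps^{2n}u)^z\psi(\eps^{2n}u)
=\frac1{2\log\eps}\sum_{l\in\Z}\widetilde\psi(z-i\kappa l)u^{i\kappa l}.
$$
Summing $D(s,\rho)$ orbit by orbit, we obtain
\begin{equation}\label{D}
D(s,\rho)=\frac1{2\log\eps}\sum_{l\in\Z}
\widetilde\psi\Big(\frac s2+\rho-i\kappa l\Big)Z_l^+(s).
\end{equation}
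This continues $D(s,\rho)$ to all $s\in\C$, with at most simple poles at
$s=2$ and on $-2\rho+2i\kappa\Z$. If $\Re(\rho)$ is fixed and $s$ stays
bounded and at a fixed positive distance from these points, then
$D(s,\rho)$ grows at most polynomially in $|\Im(\rho)|$.

\section{Proof of Theorem \ref{mero}}

\subsection{Case 1: $c\ge1/4$}
By Lemma \ref{smooth}, it suffices to show that $G$ is smooth on $\R$. This
is clear for $c>1/4$. For $c=1/4$, we must examine the point $1/2$.

In the coordinate $W=1/(z-\frac12)$, the map $\phi_c$ becomes
$W\mapsto W-1+(W+1)^{-1}$. Its derivative has modulus at most $1$ when
$\Re(W)\ge0$ and $|\Im(W)|\le1/2$. The orbit of a real $W\ge1$ decreases
and enters $[\frac12,1)$ after more than $W-1$ steps. Choose
$0<\delta<1/4$ so that the closed $\delta$-neighbourhood of $[\frac12,1]$
corresponds to points in the basin of infinity. Then $G$ is harmonic and is
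$O(2^{-W})$ on the disc of radius $\delta$ about $W$. Thus for small $u>0$,
it is harmonic and is $O(2^{-1/u})$ on a disc of radius $\gg u^2$ about
$z=\frac12+u$. So all derivatives of $G(\frac12+u)$ tend to $0$ as
$u\downarrow0$, and $G$ is smooth on $\R$.

\subsection{Case 2: $c<1/4$ and $\Delta\in\Q$}
The forms $\xi,\eta$ have rational coefficients. Splitting $(\xi,\eta)$
into residue classes, we write $D(s,\rho)$ as a finite linear combination,
with coefficients entire in $s$ and independent of $\rho$, of the sums
$$
\sum_{n_1,n_2\ge0}(n_2+b)^{-s}\Big(\frac{n_1+a}{n_2+b}\Big)^\rho
\psi\Big(\frac{n_1+a}{n_2+b}\Big),\qquad a,b\in(0,1].
$$
Let $3<\sigma<4$. By Mellin inversion, such a sum is the integral of
$\frac1{2\pi i}\widetilde\psi(z+\rho)\zeta(z,a)\zeta(s-z,b)$ over
$\Re(z)=2$, where $\zeta(\cdot,a)$ is the Hurwitz zeta function. Moving the
line across the pole $z=s-1$, we get
$$
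\widetilde\psi(s+\rho-1)\zeta(s-1,a)+\frac1{2\pi i}\int_{\Re(z)=3}
\widetilde\psi(z+\rho)\zeta(z,a)\zeta(s-z,b)\,dz.
$$
The integral is holomorphic for $\sigma<4$ and grows at most polynomially
in $|\Im(\rho)|$, locally uniformly in $s$. The first term has poles only
at $s=2$ and $s=1-\rho$. Hence the sums over $k$ in \eqref{expansion} are
meromorphic in $\C$. As $m$ is arbitrary, so is $L$.

\subsection{Case 3: $c=-1/4$}
Here $\lambda=1+\sqrt2$ is the fundamental unit of $\Q(\Delta)$. So $\eps$
is a power of $\lambda$, and $\tau\in\kappa\Z$. By \eqref{D}, for fixed
$j,n$ the terms of the sum over $k$ in \eqref{expansion} have at most
simple poles, all in the discrete set
$\{2\}\cup(-2j\theta-2n+2i\kappa\Z)$. The sum converges normally on compact
sets avoiding this set. By the maximum principle it is meromorphic in $\C$,
and again we let $m\to\infty$. \qed

\section{Explicit computation of the residues}

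In this section and the next, $c$ is as in Theorem \ref{main}. In
particular $c\ne0,-2$. The norm of $\lambda$ is $4c\ne\pm1$, so no
non-trivial power of $\lambda$ is a unit. Hence
$\tau/\kappa=2\log\eps/\log\lambda$ is irrational, and the points
$$
s_{k,l}:=-2\theta+2i(\kappa l-\tau k),\qquad k,l\in\Z,
$$
are distinct.

\begin{thm}\label{residues}
The function $L(s)$ extends holomorphically to $\sigma>-2\theta$, apart
from a pole at $s=2$. For all $k,l\in\Z$, we have
$$
\lim_{\delta\downarrow0}\delta\,L(s_{k,l}+\delta)
=-\frac{4s_{k,l}\,\Delta^{s_{k,l}+\theta+i\tau k}}{\log\eps}\;
c_k\,Z_l^+(s_{k,l}).
$$
\end{thm}

\begin{proof}
Take $m>2\theta+3$ in \eqref{expansion}. By \eqref{D}, the sum over $k$
attached to $(j,n)$ is holomorphic for $\sigma>-2(j\theta+n)$, apart from a
possible pole at $s=2$. This proves the first assertion. It also shows that
$L(s)$ differs from
$$
\frac2{\log\eps}\sum_{k',l'\in\Z}p_{1,0,k'}(s)\,
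\widetilde\psi\Big(\frac{s-s_{k',l'}}2\Big)Z_{l'}^+(s)
$$
by a function which is holomorphic near the line $\sigma=-2\theta$.

For $0<\delta\le1$, $t\in\R$ and any $A>0$, we have
$\delta\,\widetilde\psi((\delta+it)/2)\ll_A(1+|t|)^{-A}$. As
$\delta\downarrow0$, this quantity tends to $2$ if $t=0$, and to $0$
otherwise. Since $Z_{l'}^+$ grows polynomially in $l'$ and $p_{1,0,k'}$
decays rapidly in $k'$, dominated convergence applies. Only the term
$(k',l')=(k,l)$ survives, and \eqref{p10} gives the result.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Harmonic measure, interpolation and gaps}
We need three known theorems.

\begin{thm}[Zdunik \cite{Zd}]\label{zdunik}
Suppose that the Julia set of $z^2+c$ is connected and $c\ne0,-2$. Then the
harmonic measure of the basin of infinity is carried by a Borel set of
one-dimensional Hausdorff measure zero.
\end{thm}

The result in \cite{Zd} concerns the measure of maximal entropy of a
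rational map without a parabolic orbifold. For a polynomial with connected
Julia set, this measure is harmonic measure \cite{Br} and has dimension $1$
\cite{Man}. In our family, a parabolic orbifold occurs only for $c=0,-2$.

\begin{thm}[Beurling, Kahane; see \cite{Ka,OU}]\label{kahane}
Let $J$ be an arc of $\R/\Z$, and let $M\subset\Z$ satisfy
$$
\limsup_{n\to\infty}\ \sup_{a\in\Z}\frac{\#(M\cap[a,a+n))}{n}<|J|.
$$
Then every sequence in $\ell^2(M)$ is the restriction to $M$ of the
sequence of Fourier coefficients of an $L^2$ function supported in $J$.
\end{thm}

\begin{thm}[Fabry; see \cite{Bi}]\label{fabry}
If $\sum b_kX^k$ has radius of convergence $1$ and $\{k:b_k\ne0\}$ has
density zero, then every point of the unit circle is singular.
\end{thm}

\subsection{Some intermediate lemmas}
The first three lemmas deal with the factor $c_k$ in Theorem
\ref{residues}.

\begin{lem}\label{length}
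Let $V$ be a bounded Jordan domain with rectifiable boundary, and suppose
that $g>0$ in $V$. Then the zeros of $g$ on $\partial V$ form a set of
length zero.
\end{lem}

\begin{proof}
Replacing $V$ by $\lambda^{-n}V$, we may assume that $\overline V$ lies in
a disc on which $\Psi$ is univalent. Then $\Psi(V)$ is a Jordan domain with
rectifiable boundary, contained in the basin of infinity. Let $E$ be the
intersection of its boundary with the Julia set, and let $S$ be the set of
length zero given by Theorem \ref{zdunik}.

Suppose that $E$ has positive length. By the theorem of F.~and M.~Riesz
\cite[Chapter VI]{GM}, harmonic measure and length have the same null sets
on $\partial\Psi(V)$. So $E\setminus S$ has positive harmonic measure in
$\Psi(V)$, and hence in the larger domain, the basin of infinity. This
contradicts the choice of $S$.
\end{proof}

\begin{lem}\label{singular}
The series $F(X):=\sum_{k\ge0}c_kX^k$ has a finite positive radius of
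convergence. Its singular points on the circle of convergence form a set of
measure zero.
\end{lem}

\begin{proof}
Let $\alpha:=\min\{|\arg z|:z\ne0,\ g(z)=0\}$. The minimum exists and lies
in $(0,\pi]$, because $g(\lambda z)=2g(z)$ and $g>0$ on $(0,\infty)$. In
the sector $|\arg z|<\alpha$ we have $g=\Re(\Phi)$, where $\Phi$ is
holomorphic and, by symmetry, can be taken real on $(0,\infty)$. Then
$z^{-\theta}\Phi(z)$ is invariant under $z\mapsto\lambda z$. It is
therefore a holomorphic function of $X=z^{i\tau}$ in the annulus
$e^{-\tau\alpha}<|X|<e^{\tau\alpha}$. By \eqref{ck}, its Laurent series is
$\sum_kc_kX^k$.

So $F$ converges for $|X|<e^{\tau\alpha}$. Its singular points on
$|X|=e^{\tau\alpha}$ correspond to the points of the ray $\arg z=-\alpha$
across which $\Phi$ cannot be continued from $-\alpha<\arg z<0$. The
function $g$ has zeros on this ray. They form a set of length zero, by
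Lemma \ref{length} applied to the domains
$\{r_1<|z|<r_2,\ -\alpha<\arg z<0\}$. It remains to show that $\Phi$
continues across a point $z_0$ of the ray if and only if $g(z_0)>0$.

If $g(z_0)>0$, then $g$ is harmonic near $z_0$, and so $\Phi$ continues.
Suppose that $g(z_0)=0$ and that $\Phi$ continues across $z_0$. As
$\Re(\Phi)$ vanishes at $z_0$ and is positive on a half-disc centred at
$z_0$, we have $\Phi'(z_0)\ne0$. Let $V$ be the image, under the local
inverse of $\Phi$, of a small right half-disc centred at $\Phi(z_0)$.

The set of points of $V$ near which $g=\Re(\Phi)$ is open and non-empty. It
is also closed in $V$. Indeed, at a limit point we have $g=\Re(\Phi)>0$, so
that $g$ is harmonic nearby and the identity theorem applies. Hence
$g=\Re(\Phi)>0$ on $V$, and $g$ vanishes on an arc of $\partial V$. This
contradicts Lemma \ref{length}.
\end{proof}

\begin{lem}\label{gap}
Let $F(X)=\sum_{k\ge0}b_kX^k$ have a finite positive radius of convergence.
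Suppose that the set $\Sigma$ of its singular points on the circle of
convergence has measure zero. Let $\omega$ be irrational and let $J$ be a
non-empty open arc of $\R/\Z$. Then
$$
\{k\ge0: k\omega\in J,\ b_k\ne0\}
$$
has positive upper density.
\end{lem}

\begin{proof}
We may assume that the radius is $1$. Fix $X_0\in\Sigma$ and a closed arc
$J'\subset J$ of positive length. Cover the compact set $\Sigma$ by a
finite union $U$ of open arcs, of normalised measure less than $|J'|$. The
set
$$
M:=\{j\in\Z:X_0e(j\omega)\in U\}
$$
contains $0$. The orbits of an irrational rotation are equidistributed
uniformly in the starting point, so Theorem \ref{kahane} applies to $M$ and
$J'$. It gives a function $f$ with
$$
\widehat f(0)=1,\qquad\widehat f(j)=0\quad(j\in M\setminus\{0\}).
$$
After convolution with a narrow smooth function of integral $1$, we may
assume that $f$ is smooth and supported in $J$. For $|X|<1$, we then have
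$$
F_1(X):=\sum_{k\ge0}f(k\omega)b_kX^k
=F(X)+\sum_{j\notin M}\widehat f(j)F(Xe(j\omega)).
$$

The complement of $U$ in the unit circle is a compact set of regular points
of $F$. So there is a $\delta>0$ such that $F$ continues, with a uniform
bound, to every disc of radius $\delta$ centred on this set. The last sum
is therefore holomorphic in $|X-X_0|<\delta$. Thus $F_1$ and $F$ have the
same singular points on the part of the unit circle in this disc. In
particular $F_1$ has both singular and regular points on the unit circle.
The lemma now follows from Theorem \ref{fabry}, applied to $F_1$.
\end{proof}

We turn to the factor $Z_l^+(s_{k,l})$. Let $\eps_0>1$ be the fundamental
unit of $\Q(\Delta)$. Define the positive integer $r$ by $\eps^2=\eps_0^r$,
and put $\gamma_0:=\log\lambda/\log\eps_0$. Then
$\kappa r=2\pi/\log\eps_0$ and
\begin{equation}\label{tkn}
\Im(s_{k,rn})=2\tau(n\gamma_0-k).
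\end{equation}

\begin{lem}\label{nonzero}
Let $I\subset\R$ be a compact interval of length less than $2\tau$. The set
of $k\ge0$ for which there is an $n\in\Z$ with
$$
\Im(s_{k,rn})\in I\qquad\text{and}\qquad Z_{rn}^+(s_{k,rn})=0
$$
has density zero.
\end{lem}

\begin{proof}
Consider the countable group
$$
\mathcal G:=\Big\{\frac{\log|\mu|}{\log\eps_0}\bmod1:
\mu\in\Q(\Delta)\text{ of norm }\pm1\Big\}\subset\R/\Z.
$$
It is torsion-free, since a number with a power in $\pm\eps_0^\Z$ is itself
a unit. No non-zero multiple of $\gamma_0$ lies in $\mathcal G$, since
$\lambda$ has norm $4c\ne\pm1$. Let $Y$ be the compact group of characters
of the discrete group $\mathcal G$, and let $\chi_n(\gamma):=e(-n\gamma)$.
By Weyl's criterion, the sequence $(n\gamma_0,\chi_n)_{n\ge1}$ is
equidistributed in $\R/\Z\times Y$.

For $\sigma<0$ and $\chi\in Y$, put
$$
A(s,\chi):=\sum_{\substack{w=(\xi,\eta)\in\Lambda^*/\eps^\Z\\ \xi>0>\eta}}
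\widehat a_s(w)\,|\xi\eta|^{s/2-1}\,
\chi\Big(\frac{\log|\xi/\eta|}{\log\eps_0}\Big).
$$
This function is continuous in $(s,\chi)$ and holomorphic in $s$, and
$A(s,\chi_n)=A_{rn}^-(s)$.

We claim that $A(\cdot,\chi)\not\equiv0$ for almost all $\chi$. First take
$\chi=1$. If $A_0^-$ vanished identically, then \eqref{fe} would give
$Z_0^+(s)=-\cos(\pi s/2)Z_0^-(s)$. This is impossible, because $Z_0^+(4)$
and $Z_0^-(4)$ are both positive.

Next, $\nu$ takes only finitely many values. So we can rearrange
$A(s,\chi)$ as an absolutely convergent series $\sum_jT_j(\chi)y_j^s$,
where $0<y_1<y_2<\cdots$ and each $T_j$ is a trigonometric polynomial on
$Y$. By the previous paragraph, $T_j(1)\ne0$ for some $j$. The frequencies
of this $T_j$ generate a free abelian group of finite rank. So $T_j$ comes
from a non-zero trigonometric polynomial on a torus which is a quotient of
$Y$, and it is non-zero almost everywhere. The claim follows from the
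uniqueness theorem for general Dirichlet series.

By the claim and Fubini's theorem, the zeros of $A(-2\theta+it,\chi)$ form
a null set in $I\times Y$. Hence the measure of the compact set
$$
E_\delta:=\{(t,\chi)\in I\times Y:|A(-2\theta+it,\chi)|\le\delta\}
$$
tends to $0$ with $\delta$. Let $(k,n)$ be as in the statement. By
\eqref{fe},
$$
A(s_{k,rn},\chi_n)\ll1/\cosh(\pi\kappa rn).
$$
So $(\Im(s_{k,rn}),\chi_n)\in E_\delta$ as soon as $n$ is large. By
\eqref{tkn} and equidistribution, the integers $n$ which occur have density
zero. Each of them belongs to at most one $k$, and $k=n\gamma_0+O(1)$. This
proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The continuation to $\sigma>-2\theta$ follows from Theorem \ref{residues}
and \eqref{L}. Suppose that $Z(\phi_c,s)$ continues meromorphically across
some point of the line $\sigma=-2\theta$. Then $L$ is holomorphic near
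$-2\theta+iI$ for some compact interval $I$ with $0<|I|<2\tau$. By Theorem
\ref{residues},
$$
c_k\,Z_{rn}^+(s_{k,rn})=0\qquad\text{whenever }\Im(s_{k,rn})\in I.
$$
Let $\omega:=1/\gamma_0$, which is irrational. Let $J$ be a non-empty open
arc contained in the image of $-I/(2\tau\gamma_0)$ in $\R/\Z$. If
$k\omega\in J$, then by \eqref{tkn} there is an $n$ with
$\Im(s_{k,rn})\in I$. Lemma \ref{nonzero} therefore shows that
$\{k\ge0:k\omega\in J,\ c_k\ne0\}$ has density zero. This contradicts
Lemmas \ref{singular} and \ref{gap}. \qed

\subsection{A particular case}
If $c$ is an integer, then $\phi_c$ has good reduction at every prime, and
$c$ is mild by Remark \ref{mild}. Theorems \ref{mero} and \ref{main} give
the following.

\begin{cor}
Let $c\ge-2$ be an integer. Then $Z(z^2+c,s)$ is meromorphic in $\C$ if and
only if $c\ne-1$. The natural boundary of $Z(z^2-1,s)$ is the line
$$
\Re(s)=-\frac{2\log2}{\log(1+\sqrt5)}=-1.180\ldots.
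$$
\end{cor}

\section{Proof of Theorem \ref{ff}}

Let $K_\infty:=\F_q((1/t))$ with $|t|=q$, and put $d:=q+1$ and
$T:=q^{-s}$. The continued fraction
$$
\beta:=[0;\,t-1,\,(t-1)^q,\,(t-1)^{q^2},\ldots]\in K_\infty\setminus K
$$
satisfies $\beta(t-1+\beta^q)=1$, so it is a fixed point of $\phi$. We use
the standard properties of its convergents $a_k/b_k$ (see \cite{Sc}). With
$D_k:=(q^k-1)/(q-1)$, we have
$$
|b_k|=q^{D_k},\qquad|a_k-b_k\beta|=q^{-D_{k+1}},
$$
and $|a-b\beta|\ge q^{-D_{k+1}}$ for all $a,b\in\F_q[t]$ with
$0<|b|<q^{D_{k+1}}$.

\subsection{The height}
For $x\in K_\infty$, let $G(x):=\lim d^{-n}\log_q^+|\phi^n(x)|$. If
$|x|\ge q$, then $|\phi(x)|=|x|^d$, and so $G(x)=\log_q|x|$. If $|x|\le1$,
then
$$
|\phi(x)-\beta|=|x-\beta|\,\Big|t+\sum_{j=0}^qx^j\beta^{q-j}\Big|
=q|x-\beta|.
$$
Hence $G(x)=d^{-n-1}$ when $|x-\beta|=q^{-n}$ with $n\ge0$. As $\phi$ is
monic over $\F_q[t]$, we have $\widehat H_\phi(a/b)=|b|q^{G(a/b)}$ for
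coprime $a,b$. Thus for $\sigma>2$,
$$
\mathcal L(s):=\sum_{b\text{ monic}}\ \sum_{a\in\F_q[t]}
|b|^{-s}q^{-sG(a/b)}=\frac{Z(\phi,s)-1}{1-qT}.
$$

We write $\doteq$ for equality up to the addition of a function meromorphic
in $\C$. Let $W_n$ be the sum of $|b|^{-s}$ over the pairs $(a,b)$ with $b$
monic and $|a/b-\beta|\le q^{-n}$. Both $W_0$ and the contribution to
$\mathcal L$ of the pairs with $|a/b|\ge q$ are rational in $T$. Partial
summation therefore gives
\begin{equation}\label{abel}
\mathcal L(s)\doteq\sum_{n\ge1}\gamma_nW_n,\qquad
\gamma_n:=q^{-s/d^{n+1}}-q^{-s/d^n}.
\end{equation}

\subsection{Counting lattice points}
For $n\ge0$, give $\F_q[t]^2$ the norm
$\|(a,b)\|_n:=\max(|b|,q^n|a-b\beta|)$. Let $q^{\mu(n)}$ be the least norm
of a non-zero vector. The properties of the convergents give
\begin{equation}\label{mu}
\mu(n)=\max(D_k,\,n-D_{k+1})\qquad\text{for }2D_k\le n\le2D_{k+1}.
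\end{equation}
Write $\mu=\mu(n)$. By Mahler's theorem \cite{Mah}, the lattice has an
orthogonal basis with norms $q^\mu$ and $q^{n-\mu}$. So the number of
vectors of norm at most $q^m$ is
$$
V_n(m)=q^{\max(m-\mu+1,0)+\max(m-n+\mu+1,0)}.
$$
Summing two geometric series, we find
$$
E_n:=\sum_{v\ne0}\|v\|_n^{-s}
=\frac{q-1}{1-qT}\big(T^\mu+C(T)\,q^{n-2\mu}T^{n-\mu}\big),
$$
where $C(T):=q(1-T)/(1-q^2T)$.

For $n\ge1$, the number of pairs counted by $W_n$ with $\deg b=m$ is
$(V_n(m)-V_{n-1}(m-1))/(q-1)$. Hence
$$
(q-1)(1-T)W_n=E_n-TE_{n-1}.
$$
Also
$$
\gamma_n-T\gamma_{n+1}=\sum_{j\ge1}e_j(s)d^{-jn},\quad
e_j(s):=\frac{(-s\log q)^j}{j!}(d^{-j}-1)(1-Td^{-j}).
$$
Substituting these in \eqref{abel}, we obtain
\begin{equation}\label{LS}
(1-T)(1-qT)\mathcal L(s)\doteq\sum_{j\ge1}e_j(s)S(d^{-j},T),
\end{equation}
where
$$
S(x,T):=\sum_{n\ge0}x^n\big(T^{\mu(n)}+C(T)\,q^{n-2\mu(n)}T^{n-\mu(n)}\big).
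$$

\subsection{Completion of the proof}
By \eqref{mu}, both parts of $S(x,T)$ are geometric progressions between
consecutive members of the sequence $2D_0,\ D_0+D_1,\ 2D_1,\ldots$.
Summing them block by block gives
\begin{align*}
S(x,T)={}&\frac{S_1-S_2}{1-x}+\frac{S_2-S_1+1}{1-xT}\\
&+C(T)\Big(\frac{S_1-S_3}{1-xqT}+\frac{S_3-S_1+1}{1-x/q}\Big),
\end{align*}
where
\begin{gather*}
S_1:=\sum_{k\ge0}x^{2D_k}T^{D_k},\qquad
S_2:=\sum_{k\ge0}x^{D_k+D_{k+1}}T^{D_k},\\
S_3:=\sum_{k\ge0}x^{D_k+D_{k+1}}q^{D_{k+1}-D_k}T^{D_{k+1}}.
\end{gather*}
Since $D_{k+1}=qD_k+1$, these power series in $T$ have radii of convergence
$$
x^{-2},\qquad x^{-q-1},\qquad x^{-1-1/q}q^{1/q-1}.
$$
Among all these radii with $x=d^{-j}$ and $j\ge1$, the smallest is that of
$S_3$ for $j=1$. It equals $q^{-\sigma_q}$, and all the others exceed some
$R>q^{-\sigma_q}$.

On $|T|\le R$, the functions $(1-q^2T)S(d^{-j},T)$ are holomorphic and
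uniformly bounded for large $j$, and $\sum_j|e_j(s)|$ converges locally
uniformly. So the right hand side of \eqref{LS} is the sum of a function
meromorphic in the half-plane $|q^{-s}|<R$ and of
$$
e_1(s)\,C(T)\Big(\frac1{1-1/(dq)}-\frac1{1-qT/d}\Big)\,S_3(1/d,T).
$$
This gives the continuation to $\sigma>\sigma_q$. The factor in front of
$S_3$ is meromorphic in $\C$ and is not identically zero. By Theorem
\ref{fabry}, every point of the circle $|T|=q^{-\sigma_q}$ is a singular
point of $S_3(1/d,T)$. Hence $\sigma=\sigma_q$ is a natural boundary of
$\mathcal L(s)$, and so of $Z(\phi,s)$. \qed

\end{document}
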